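# Γ-limits of density-weighted energy measures: a sharp criterion and a general formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caroccia and Cristoferi gave sufficient conditions under which the functionals $\int\psi(d\mu/dF_n^\phi)\,dF_n^\phi$, built from energy measures $F_n^\phi$, Γ-converge to a functional governed by the convex subadditive envelope of $\psi$. We give a necessary and sufficient condition, and we allow vector-valued $\mu$ and $x$-dependent, extended-valued $\psi$. We show that the condition holds automatically for local, continuous energies with a coercive Γ-limit, so that no "wriggling" hypothesis is needed. When the condition fails we still compute the Γ-limit, provided that $\psi$ is superlinear or the energy measures are non-atomic.

## 1. Previous results and what is new

Buttazzo and Freddi [BF] computed the Γ-limit of $\mu\mapsto\int f(x,d\mu/d\lambda_n)\,d\lambda_n$ for convex $f$ and a prescribed convergent sequence $\lambda_n$. Caroccia, Cristoferi and Dietrich [CCD] relaxed the adatom energy $\int_{\partial^*E}\psi(u)\,d\mathcal H^{d-1}$, in which the reference measure is itself an unknown. They found that it pays to dilute $u$ by wriggling the interface, and that this produces the convex subadditive envelope $\psi^{cs}$.

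The best general result known to me is [CC, Theorem 3.8] (arXiv numbering). It concerns measures $F^\phi$ on a bounded open set $\Omega$, finite for $\phi\in X\subset L^1(\Omega)$ and lower semicontinuous in $\phi$ on open sets, and approximating measures $F_n^\phi$. Its main hypotheses are as follows.

- **(Ad3)** If $F^\phi(A)=0$ and $U\Subset A$ are open, an arbitrarily $L^1$-small change of $\phi$ in $U$ makes the energy of $A$ positive and arbitrarily small.
- **(Ad4)** (Wriggling.) For $\phi\in X$ and $1\le f\in L^1(F^\phi)$ there are $\phi_k\to\phi$ with $F^{\phi_k}\rightharpoonup fF^\phi$.
- **(GA1)** $F^\phi(A)\le\liminf F_n^{\phi_n}(A)$ for open $A$ and $\phi_n\to\phi$.
- **(GA3)** Every $\phi\in X$ is a limit of $\phi_n$ with $F_n^{\phi_n}$ non-atomic, $F_n^{\phi_n}\rightharpoonup F^\phi$, and converging total masses.

The conclusion is that, for Borel $\psi:[0,\infty)\to(0,\infty)$ with $\inf\psi>0$, the Γ-limit is

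$$\int\psi^{cs}\Big(\frac{d\mu}{dF^\phi}\Big)dF^\phi+\Theta^{cs}\mu^\perp(\Omega),\qquad \Theta^{cs}=\lim_{t\to\infty}\frac{\psi^{cs}(t)}t. \tag{1}$$

The later papers [CF, Fi] treat a two-dimensional graph model with elasticity, again with a scalar density and by wriggling. They do not strengthen the abstract theorem, and we do not treat their model.

We improve the theorem of [CC] in three ways.

1. **Theorem A** characterises the validity of (1), for a much larger class of $\psi$. For non-atomic energies, validity for the single function $1+t^2/2$ implies validity for all $\psi$.
2. **Theorem B** removes (Ad3) and (Ad4) for local continuous energies. Its method also covers Ginzburg–Landau energies, where both hypotheses are false, and lattice energies, where (GA3) is false.
3. **Theorem C** gives the Γ-limit with no semicontinuity, locality or wriggling hypothesis. Corollary D makes it explicit in a regime lying between [BF] and [CC].

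Proposition 6 recovers the theorem of [CC] as a special case.

## 2. Setting and results

Let $\Omega\subset\mathbb R^d$ be bounded and open, and put $T=\overline\Omega$. Let $\mathcal M^+$ and $\mathcal M^N$ be the finite nonnegative and the $\mathbb R^N$-valued Borel measures on $T$. The symbol $\rightharpoonup$ denotes convergence against $C(T)$. We write $\operatorname{at}(\lambda)=\max_x\lambda(\{x\})$.

**Energies.** Let $Y$ be a separable metric space. For each $n$ we are given a set $D_n$ and arbitrary maps
$$q_n:D_n\to Y,\qquad F_n:D_n\to\mathcal M^+.$$
We write $v_n\to\phi$ for $q_n(v_n)\to\phi$. In [CC], $Y=L^1(\Omega)$, $D_n$ is the set of states of finite energy, and $q_n$ is the inclusion.

**Densities.** A Borel function $\psi:T\times\mathbb R^N\to(0,\infty]$, not identically $+\infty$, is *admissible* if

$$\psi\ge c,\qquad \psi(x,\xi)+\ell\cdot\xi\ge c|\xi|,\qquad \psi(x,\xi)\le(1+\omega(|x-y|))\,\psi(y,\xi) \tag{2}$$

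for some $c>0$, some $\ell\in\mathbb R^N$ and some finite nondecreasing $\omega\ge0$ with $\omega(0+)=0$.

Every Borel function on $[0,\infty)^N$ with positive finite infimum is admissible once extended by $+\infty$: take $\ell=(1,\dots,1)$. This includes all densities of [CC], in particular $\psi_0(t)=1+t^2/2$, $t\ge0$.

The set $\operatorname{Dom}=\{\xi:\psi(x,\xi)<\infty\}$ does not depend on $x$, and $\psi(\cdot,\xi)$ is continuous for $\xi\in\operatorname{Dom}$. We fix $\xi_*\in\operatorname{Dom}$.

**Functionals.** Put
$$G_n^\psi(v,\mu)=\int_T\psi(x,u)\,dF_n(v)\quad\text{if }\mu=uF_n(v),$$
and $G_n^\psi(v,\mu)=+\infty$ otherwise. Γ-convergence to $G:Y\times\mathcal M^N\to[0,\infty]$ has its usual sequential meaning. The liminf inequality holds whenever $v_n\to\phi$ and $\mu_n\rightharpoonup\mu$ along a subsequence, and every point where $G$ is finite has a recovery sequence.

Let $C(x)=\{(a,b)\in\mathbb R\times\mathbb R^N: a+b\cdot\xi\le\psi(x,\xi)\text{ for all }\xi\}$, and set
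$$\Psi(x,s,\xi)=\sup_{(a,b)\in C(x)}(as+b\cdot\xi),\qquad \widehat\Psi(x,s,\xi)=\sup_{(a,b)\in C(x),\ a\ge0}(as+b\cdot\xi).$$
For $\lambda\in\mathcal M^+$, $\mu\in\mathcal M^N$ and any $\rho\gg\lambda+|\mu|$, define
$$I(\lambda,\mu)=\int\Psi\Big(x,\frac{d\lambda}{d\rho},\frac{d\mu}{d\rho}\Big)d\rho .$$
Define $\widehat I$ in the same way from $\widehat\Psi$. The function $\widehat\psi=\widehat\Psi(\cdot,1,\cdot)$ has recession function $\widehat\psi^\infty=\widehat\Psi(\cdot,0,\cdot)$, so

$$\widehat I(\nu,\mu)=\int\widehat\psi\Big(x,\frac{d\mu}{d\nu}\Big)d\nu+\int\widehat\psi^\infty\Big(x,\frac{d\mu^\perp}{d|\mu^\perp|}\Big)d|\mu^\perp|. \tag{3}$$

For the densities of [CC] this is (1), by Lemma 2.

### The criterion

Let $X\subset Y$, and let $\phi\mapsto F^\phi$ be any map $X\to\mathcal M^+$. Put $\widehat G^\psi(\phi,\mu)=\widehat I(F^\phi,\mu)$ for $\phi\in X$, and $+\infty$ otherwise.

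Let $K$ be the set of pairs $(\phi,\lambda)$ for which there are $v_n\to\phi$ with $F_n(v_n)\rightharpoonup\lambda$. Let $K_0\subset K$ consist of the pairs for which one can also arrange $\operatorname{at}(F_n(v_n))\to0$. Consider three conditions.

- **(L)** If $v_n\to\phi$ and $F_n(v_n)\rightharpoonup\lambda$ along a subsequence, then $\phi\in X$ and $\lambda\ge F^\phi$.
- **(S)** $(\phi,\lambda)\in K$ for all $\phi\in X$ and $\lambda\ge F^\phi$.
- **(S₀)** $(\phi,\lambda)\in K_0$ for all $\phi\in X$ and $\lambda\ge F^\phi$.

Conditions (S) and (S₀) coincide if $\sup_v\operatorname{at}(F_n(v))\to0$, and in particular for non-atomic energies.

**Theorem A.**

(a) *The following are equivalent:*

- *(L) and (S) hold;*
- *$G_n^{\psi_0}$ Γ-converges to $\widehat G^{\psi_0}$;*
- *$G_n^\psi$ Γ-converges to $\widehat G^\psi$ for every $N$ and every admissible $\psi$ that is convex in $\xi$.*

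(b) *$G_n^\psi$ Γ-converges to $\widehat G^\psi$ for every $N$ and every admissible $\psi$ if and only if (L) and (S₀) hold.*

(c) *Suppose that (L) holds and that all $F_n(v)$ and $F^\phi$ are concentrated on $\Omega$. Then (a) and (b) remain true for measures $\mu$ on $\Omega$ with convergence against $C_0(\Omega)$, which is the topology of [CC].*

### The criterion holds for local continuous energies

Suppose that all $F_n(v)$ and $F^\phi$ are concentrated on $\Omega$. Put $E(\phi)=F^\phi(\Omega)$ on $X$ and $E=+\infty$ elsewhere. Classical Γ-convergence theorems provide the following property.

- **(H0)** The total energies $F_n(\cdot)(\Omega)$ Γ-converge to $E$. Moreover, $F^\phi(B)\le\liminf F_n(v_n)(B)$ for every open ball $B\Subset\Omega$ whenever $v_n\to\phi$ along a subsequence with bounded total energy.

**Theorem B.** *Let $D_n\subset Y=L^p(\Omega;\mathbb R^m)$, $1\le p<\infty$. Let $W\subset C_c^\infty(\Omega;\mathbb R^m)$ be a linear space with $D_n+W\subset D_n$. Assume (H0) and the following.*

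- **(H1)** *There are $r_n\to0$ such that $F_n(v+w)=F_n(v)$ on $\{\operatorname{dist}(\cdot,\operatorname{spt}w)>r_n\}$ for all $v\in D_n$, $w\in W$.*
- **(H2)** *$t\mapsto F_n(v+tw)(\Omega)$ is continuous for each $n$, $v\in D_n$ and $w\in W$.*
- **(H3)** *For all $\phi\in X$, balls $B\Subset\Omega$ and $\varepsilon>0$,*
$$\sup\{E(\phi+w):w\in W,\ \operatorname{spt}w\subset B,\ \|w\|_p<\varepsilon\}=+\infty.$$

*Then (L) and (S) hold. Condition (H3) is automatic if $W=C_c^\infty(\Omega;\mathbb R^m)$ and the sublevel sets of $\|\cdot\|_p+E$ are precompact in $L^1_{\rm loc}$.*

### The general formula

The *profile* of $\lambda\in\mathcal M^+$ is $(\lambda,(\alpha_i)_{i\ge1},\operatorname{spt}\lambda)$. Here $\alpha_i=a_i\delta_{x_i}$ are the atoms of $\lambda$ in order of nonincreasing mass. Ties are broken lexicographically, and a finite list is padded with zeros.

Profiles lie in the separable metrisable space $\mathcal P=\mathcal M^+\times(\mathcal M^+)^{\mathbb N}\times\mathcal C$, where $\mathcal C$ is the space of compact subsets of $T$ with the Hausdorff topology and $\emptyset$ isolated. Profiles of bounded mass form a precompact set.

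A limit of profiles has the form $\mathbf p=(\lambda,(a_i\delta_{x_i})_i,S)$, with
$$\lambda^0:=\lambda-\sum_ia_i\delta_{x_i}\ge0.$$
The points $x_i$ may now coincide. Let $\bar\psi$ be the lower semicontinuous envelope of $\psi$ in $\xi$. If $\operatorname{spt}\mu\subset S$, put

$$J^\psi(\mathbf p,\mu)=\inf\Big\{\sum_{a_i>0}a_i\bar\psi(x_i,\xi_i)+I\Big(\lambda^0,\ \mu-\sum_ia_i\xi_i\delta_{x_i}\Big):\ \sum_ia_i|\xi_i|<\infty\Big\}.$$

Otherwise put $J^\psi(\mathbf p,\mu)=+\infty$.

Let $\mathfrak K_n=\{(q_n(v),\text{profile of }F_n(v)):v\in D_n\}$. By Kuratowski's compactness theorem ([DM, Theorem 8.5], applied to indicator functions), a subsequence of $(\mathfrak K_n)$ converges to a closed set $\mathfrak K\subset Y\times\mathcal P$. This means that every point of $\mathfrak K$ is a limit of points of $\mathfrak K_n$, and every subsequential limit of such points lies in $\mathfrak K$. The subsequence does not depend on $\psi$.

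**Theorem C.** *Let $\mathfrak K_n\to\mathfrak K$ and let $\psi$ be admissible. Assume either that all $F_n(v)$ are non-atomic, or that $\psi(x,\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$. Then $G_n^\psi$ Γ-converges to*
$$G^\psi(\phi,\mu)=\inf\{J^\psi(\mathbf p,\mu):(\phi,\mathbf p)\in\mathfrak K\}.$$

If both alternatives are dropped, no subsequence need work for all $\psi$ (Remark 8).

**Corollary D.** *Let $\Omega$ be Lipschitz, $Y=L^1(\Omega;\mathbb R^m)$ and $D_n=D=\{v\in W^{1,\infty}:|\nabla v|\le1\}$. Let $F_n(v)=f_n(x,\nabla v)\,dx$, where $0<f_n\le C$ are Carathéodory functions with a common modulus of continuity in the gradient.*

*Then there are a subsequence and functions $f_\phi^-\le f_\phi^+$ in $L^\infty(\Omega)$, for $\phi\in D$, such that for every admissible $\psi$ the Γ-limit at $\phi\in D$ and $\mu=h\,dx+\mu^s$ is*
$$\int_\Omega\ \min_{f^-_\phi(x)\le t\le f^+_\phi(x)}\Psi(x,t,h(x))\,dx+\int_T\Psi\Big(x,0,\frac{d\mu^s}{d|\mu^s|}\Big)d|\mu^s| .$$
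*Here $\mu^s$ is the singular part of $\mu$. The limit is $+\infty$ for $\phi\notin D$.*

Formally, [BF] is the case $f^+=f^-$, and [CC] is the case $f^+=\infty$.

## 3. Preliminaries

Define, using finite sums,
$$P(x,s,\xi)=\inf\Big\{\sum_j\theta_j\psi(x,\xi_j):\ \theta_j\ge0,\ \xi_j\in\operatorname{Dom},\ \sum_j\theta_j(1,\xi_j)=(s,\xi)\Big\}.$$
The function $P(x,\cdot)$ is nonnegative and sublinear, and its linear minorants are exactly the elements of $C(x)$. The lower semicontinuous envelope of such a function is the supremum of its linear minorants [R, Corollary 13.2.1]. Hence

$$\Psi(x,\cdot)\text{ is the lower semicontinuous envelope of }P(x,\cdot). \tag{4}$$

It follows that $\Psi=+\infty$ for $s<0$, that $\Psi\ge cs$, and that $\Psi(x,\cdot)\le(1+\omega(|x-y|))\Psi(y,\cdot)$. The last inequality makes $\Psi$ jointly lower semicontinuous. The same argument applies to $\bar\psi$.

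Reshetnyak's theorem [AFP, Theorem 2.38] states that a nonnegative lower semicontinuous integrand, sublinear in the measure variable, defines a weakly* lower semicontinuous functional on measures. We apply it after extending $\Psi$ by $+\infty$ for $x\notin T$ and $(s,\xi)\ne0$. Thus

$$I\text{ is lower semicontinuous under }\rightharpoonup,\qquad I(\lambda,u\lambda)\le\int\psi(x,u)\,d\lambda. \tag{5}$$

Also, $I$ is subadditive in the pair $(\lambda,\mu)$.

**Lemma 1.** $\widehat I(\nu,\mu)=\min\{I(\lambda,\mu):\lambda\in\mathcal M^+,\ \lambda\ge\nu\}$.

*Proof.* Put $H(x,s,\xi)=\inf_{t\ge s}\Psi(x,t,\xi)$ for $s\in\mathbb R$. The function $\Psi$ is lower semicontinuous, infinite for $t<0$ and at least $ct$. So the infimum is attained, and $H$ is lower semicontinuous. It is also sublinear in $(s,\xi)$.

A linear form $(a,b)$ lies below $H(x,\cdot)$ exactly when $as+b\cdot\xi\le\Psi(x,t,\xi)$ for all $s\le t$ and all $\xi$. This means $a\ge0$ and $(a,b)\in C(x)$. Therefore $H=\widehat\Psi$, which gives $\widehat I(\nu,\mu)\le I(\lambda,\mu)$ for $\lambda\ge\nu$.

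Now let $\widehat I(\nu,\mu)<\infty$. Write $\nu=s\rho$ and $\mu=\xi\rho$ with Borel densities. Let $t(x)$ be the least minimiser in the definition of $H(x,s(x),\xi(x))$. This function is Borel, because
$$\{t\le r\}=\Big\{x:\ s(x)\le r,\ \min_{s(x)\le\tau\le r}\Psi(x,\tau,\xi(x))=H(x,s(x),\xi(x))\Big\}$$
and both sides of the last equality are lower semicontinuous functions of $(x,s,\xi)$. Since $ct\le H$, the measure $\lambda=t\rho$ is finite. It satisfies $\lambda\ge\nu$ and $I(\lambda,\mu)=\widehat I(\nu,\mu)$. ∎

**Lemma 2.** *For a density $\psi$ as in [CC], $\widehat\psi=\psi^{cs}$ on $(0,\infty)$.*

*Proof.* Affine functions $a+bt$ with $a\ge0$ are convex and subadditive, so $\widehat\psi\le\psi^{cs}$. Conversely, let $g\le\psi$ be convex and subadditive, with supporting line $a+bs$ at $t>0$. Then $a+2bt\le g(2t)\le2g(t)=2a+2bt$. Hence $a\ge0$, and $g(t)\le\widehat\psi(t)$. ∎

At the origin, $\widehat\psi(0)=\psi^{cs}(0+)$. This is the value to be used in (1), where $\psi^{cs}$ is treated as a supremum of affine functions.

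**Diagonal arguments.** Let $\|\mu\|_*=\sup\{|\int g\,d\mu|:|g|\le1,\ \operatorname{Lip}g\le1\}$. This norm metrises $\rightharpoonup$ on $\mathcal M^+$ and on bounded subsets of $\mathcal M^N$. By (2),

$$c\,|u\lambda|(T)\le\int\psi(x,u)\,d\lambda+\ell\cdot(u\lambda)(T). \tag{6}$$

So, along sequences of bounded energy, convergence in $\|\cdot\|_*$ is equivalent to $\rightharpoonup$, and the usual metric diagonal arguments apply. In particular, $K$ and $K_0$ are closed. Likewise, the upper limit
$$G''(\phi,\mu)=\inf\{\limsup G_n^\psi(v_n,\mu_n):v_n\to\phi,\ \mu_n\rightharpoonup\mu\}$$
is lower semicontinuous on $Y\times(\mathcal M^N,\|\cdot\|_*)$, and the infimum is attained when finite.

The next lemma is a standard Lyapunov-type splitting. It plays the role of the Crumble Lemma of [CC].

**Lemma 3.** *Let $\lambda\in\mathcal M^+$, let $Q$ be Borel, and let $p_1,\dots,p_k\ge0$ have sum $1$. There is a Borel partition $(E_j)$ of $Q$ with $|\lambda(E_j)-p_j\lambda(Q)|\le\operatorname{at}(\lambda)$ for all $j$.*

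*Proof.* Take a Borel injection $h:T\to[0,1]$. The function $g(t)=\lambda(Q\cap\{h\le t\})$ is right-continuous, with jumps at most $\operatorname{at}(\lambda)$. For $0<j<k$, let $t_j$ be the least $t\in[0,1]$ with $g(t)\ge(p_1+\dots+p_j)\lambda(Q)$. The excess in this inequality is at most $\operatorname{at}(\lambda)$. Put $t_0=-1$, $t_k=1$ and $E_j=Q\cap\{t_{j-1}<h\le t_j\}$. ∎

## 4. Recovery for prescribed reference measures

**Proposition 4.** *Let $\lambda_n\rightharpoonup\lambda$ in $\mathcal M^+$ and $I(\lambda,\mu)<\infty$. Assume one of the following:*

- (i) *$\operatorname{spt}\mu\subset\operatorname{spt}\lambda$ and $\operatorname{at}(\lambda_n)\to0$;*
- (ii) *$\operatorname{spt}\mu\subset\operatorname{spt}\lambda$ and $\psi$ is convex in $\xi$;*
- (iii) *each $\lambda_n$ is non-atomic, and each relatively open set meeting $\operatorname{spt}\mu$ has positive $\lambda_n$-measure for all large $n$.*

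*Then there are $u_n$ with $u_n\lambda_n\rightharpoonup\mu$ and $\limsup\int\psi(x,u_n)\,d\lambda_n\le I(\lambda,\mu)$.*

*Proof.* Fix $\delta\in(0,1)$. Using a suitably translated cubic grid, partition $T$ into finitely many nonempty Borel cells $Q$ of diameter at most $\delta$, whose boundaries relative to $T$ are $(\lambda+|\mu|)$-null. Choose $x_Q\in Q$ and put $\Psi_Q=\Psi(x_Q,\lambda(Q),\mu(Q))$. Since $\Psi(x_Q,\cdot)$ is a supremum of linear forms,

$$\sum_Q\Psi_Q\le(1+\omega(\delta))\,I(\lambda,\mu). \tag{7}$$

Fix a cell $Q$ and $\varepsilon>0$. Write $s=\lambda(Q)$, $z=\mu(Q)$ and $s_n=\lambda_n(Q)$, so that $s_n\to s$. We construct simple functions $u_n$ on $Q$ with

$$\limsup_n\Big|\int_Qu_n\,d\lambda_n-z\Big|\le\varepsilon,\qquad\limsup_n\int_Q\psi(x_Q,u_n)\,d\lambda_n\le\Psi_Q+\varepsilon. \tag{8}$$

By (4) there are $(t_k,z_k)\to(s,z)$ with $t_k\ge0$ and $P(x_Q,t_k,z_k)\to\Psi_Q$.

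*Case $s>0$.* For large $k$, multiply an almost optimal decomposition of $(t_k,z_k)$ by $s/t_k$. This gives finitely many $\xi_j\in\operatorname{Dom}$ and weights $p_j\ge0$ of sum $1$ with
$$\Big|s\sum_jp_j\xi_j-z\Big|\le\varepsilon,\qquad s\sum_jp_j\psi(x_Q,\xi_j)\le\Psi_Q+\varepsilon .$$
Under (i) or (iii), apply Lemma 3 to $\lambda_n$ and put $u_n=\xi_j$ on $E_j$. Under (ii), put $u_n=\sum_jp_j\xi_j$. In each case (8) follows.

*Case $s=0$, $z=0$.* Put $u_n=\xi_*$.

*Case $s=0$, $z\neq0$.* The relative interior of $Q$ meets $\operatorname{spt}\mu$ but not $\operatorname{spt}\lambda$. So we are under (iii), and $s_n>0$ for large $n$. Since $t_k\to0$, we can choose $k_n\ge n$ with $t_{k_n}\le s_n$.

Take a decomposition $(t_{k_n},z_{k_n})=\sum_j\theta_j(1,\xi_j)$ whose cost is within $\varepsilon$ of $P(x_Q,t_{k_n},z_{k_n})$. By Lemma 3, $Q$ contains disjoint sets of $\lambda_n$-measure exactly $\theta_j$. Put $u_n=\xi_j$ on these sets and $u_n=\xi_*$ on the rest of $Q$. The rest has measure at most $s_n\to0$, so (8) holds.

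Now take $\varepsilon$ equal to $\delta$ divided by the number of cells, and put $\mu_n=u_n\lambda_n$. By (2), (7) and (8),
$$\limsup_n\int\psi(x,u_n)\,d\lambda_n\le(1+\omega(\delta))^2\big(I(\lambda,\mu)+\delta\big).$$
By (6) and (8), $\limsup_n|\mu_n|(T)\le C$ with $C$ independent of $\delta$. Finally,
$$\|\mu_n-\mu\|_*\le\delta\big(|\mu_n|(T)+|\mu|(T)\big)+\sum_Q|\mu_n(Q)-\mu(Q)|,$$
and the upper limit of the right side is $O(\delta)$. Let $\delta\to0$ and diagonalise. ∎

## 5. Proof of Theorem A

**Lower bound.** Assume (L). Let $v_n\to\phi$ and $\mu_n\rightharpoonup\mu$ along a subsequence on which $G_n^\psi(v_n,\mu_n)$ has a finite limit. Since $\psi\ge c$, we may assume $F_n(v_n)\rightharpoonup\lambda$. Then $\phi\in X$ and $\lambda\ge F^\phi$. By (5) and Lemma 1,
$$\lim G_n^\psi(v_n,\mu_n)\ge I(\lambda,\mu)\ge\widehat I(F^\phi,\mu).$$

**Upper bound.** Assume (S₀), or assume (S) with $\psi$ convex. Let $\widehat G^\psi(\phi,\mu)<\infty$, and let $\lambda\ge F^\phi$ be optimal in Lemma 1. Put
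$$\lambda^\varepsilon=\lambda+\varepsilon|\mu|,\qquad\mu^\varepsilon=\mu+\varepsilon\xi_*|\mu|.$$
Then $\operatorname{spt}\mu^\varepsilon\subset\operatorname{spt}\lambda^\varepsilon$. Apply Proposition 4(i) or (ii) to a sequence $F_n(v_n)\rightharpoonup\lambda^\varepsilon$ given by (S₀) or (S). By subadditivity of $I$,
$$G''(\phi,\mu^\varepsilon)\le I(\lambda^\varepsilon,\mu^\varepsilon)\le\widehat I(F^\phi,\mu)+\varepsilon\int\psi(x,\xi_*)\,d|\mu|.$$
Let $\varepsilon\to0$ and use the lower semicontinuity of $G''$.

**Γ-convergence for $\psi_0$ implies (L).** Let $v_n\to\phi$ and $\lambda_n=F_n(v_n)\rightharpoonup\lambda$ along a subsequence. For $g\in C(T;[0,1])$ put $u=\sqrt{2(1-g)}$. Then $u\lambda_n\rightharpoonup u\lambda$ and $G_n^{\psi_0}(v_n,u\lambda_n)\to\int(2-g)\,d\lambda$. In particular $\phi\in X$.

For all $t$ we have $g(x)+u(x)t\le\psi_0(t)$, and $g\ge0$. The liminf inequality therefore gives
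$$\int(2-g)\,d\lambda\ \ge\ \widehat I(F^\phi,u\lambda)\ \ge\ \int g\,dF^\phi+\int u^2\,d\lambda .$$
Since $u^2=2-2g$, this says $\int g\,d\lambda\ge\int g\,dF^\phi$. Hence $\lambda\ge F^\phi$.

**Γ-convergence for $\psi_0$ implies (S).** Let $\phi\in X$, $\lambda\ge F^\phi$ and $\mu=\sqrt2\,\lambda$. Then
$$\widehat G^{\psi_0}(\phi,\mu)\le I(\lambda,\mu)\le2\lambda(T)=\sqrt2\,\mu(T).$$
Take a recovery sequence $(v_n,\mu_n)$, with $\mu_n=u_n\lambda_n$ and $\lambda_n=F_n(v_n)$. Since $\psi_0(t)=\sqrt2\,t+\frac12(t-\sqrt2)^2$,

$$\limsup_n\Big[\sqrt2\,\mu_n(T)+\frac12\int(u_n-\sqrt2)^2d\lambda_n\Big]\le\sqrt2\,\mu(T). \tag{9}$$

As $\mu_n(T)\to\mu(T)$, the integral tends to zero. The masses $\lambda_n(T)$ are bounded, so Cauchy–Schwarz gives $|\mu_n-\sqrt2\lambda_n|(T)\to0$. Thus $\lambda_n\rightharpoonup\lambda$. This completes (a).

**Γ-convergence for all $\psi$ implies (S₀).** Let $\psi_N=1$ on $\{e_1,\dots,e_N\}\subset\mathbb R^N$ and $\psi_N=+\infty$ elsewhere. Given $\lambda\ge F^\phi$, put $\mu=(\lambda/N,\dots,\lambda/N)$. Then $\widehat G^{\psi_N}(\phi,\mu)\le I(\lambda,\mu)\le\lambda(T)$.

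In a recovery sequence, the components of $\mu_n$ are the restrictions of $\lambda_n=F_n(v_n)$ to the sets of a partition, and each converges to $\lambda/N$. Hence $\lambda_n\rightharpoonup\lambda$ and $\limsup\operatorname{at}(\lambda_n)\le\lambda(T)/N$. Let $N\to\infty$ and diagonalise. This completes (b).

**Part (c).** If $\mu_n\to\mu$ against $C_0(\Omega)$, a subsequence converges on $T$ to some $\bar\mu$ whose restriction to $\Omega$ is $\mu$. Since $\widehat\Psi\ge0$, we have $\widehat I(F^\phi,\bar\mu)\ge\widehat I(F^\phi,\mu)$. So the lower bound transfers. The recovery sequences above are concentrated on $\Omega$, so the upper bound transfers too.

For necessity it suffices to treat $\lambda\ge F^\phi$ concentrated on $\Omega$, because these are dense among all $\lambda\ge F^\phi$ and the sets $K,K_0$ are closed. In both tests above, the components of $\mu_n$ are nonnegative, and the upper limit of their total mass is at most that of $\mu$. For $\psi_0$ this is (9). For $\psi_N$ the total mass equals the energy. So no mass escapes to $\partial\Omega$, we have $\mu_n\rightharpoonup\mu$ on $T$, and the same arguments apply. ∎

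## 6. Verifying the criterion

We replace wriggling by a stopping argument that adds one Dirac mass of energy at a time. The following condition makes sense for general $Y$.

**(Ch)** Let $v_n\to\phi$ with bounded total energy, and let $x\in\Omega$, $r\in(0,1)$ and $M>0$. Then for all large $n$ there is a finite chain $v^0=v_n,v^1,\dots,v^k$ in $D_n$ with $F_n(v^k)(T)\ge M$ and, for all $j\geq1$,

- $\operatorname{dist}(q_n(v^j),q_n(v_n))\le r$;
- $|F_n(v^j)-F_n(v_n)|(T\setminus B_r(x))\le r$;
- $F_n(v^j)(T)\le F_n(v^{j-1})(T)+r$.

**Lemma 5.** *(H0) implies (L). Together, (H0) and (Ch) imply (S).*

*Proof.* Let $v_n\to\phi$ and $F_n(v_n)\rightharpoonup\lambda$ along a subsequence. By (H0), $\phi\in X$ and $F^\phi(B)\le\lambda(\overline B)$ for open balls $B\Subset\Omega$. Shrinking concentric balls gives $F^\phi(\overline B)\le\lambda(\overline B)$. The Besicovitch differentiation theorem then gives $F^\phi\le\lambda$, which is (L).

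Let $v_n$ be a recovery sequence for $E(\phi)$, with $\phi\in X$. Every limit point of $F_n(v_n)$ dominates $F^\phi$ and has the same mass. Hence $(\phi,F^\phi)\in K$.

Finite sums of point masses in $\Omega$ are dense in $\mathcal M^+$, and $K$ is closed. So it remains to show that
$$(\phi,\lambda)\in K,\quad x\in\Omega,\quad m>0\quad\Longrightarrow\quad(\phi,\lambda+m\delta_x)\in K.$$

Take $v_n\to\phi$ with $\lambda_n=F_n(v_n)\rightharpoonup\lambda$. Apply (Ch) with $M=\lambda(T)+m+1$. Stop the chain at the first $j$ with $F_n(v^j)(T)\ge\lambda_n(T)+m$. The signed measure $\sigma_n=F_n(v^j)-\lambda_n$ satisfies
$$m\le\sigma_n(T)\le m+r,\qquad|\sigma_n|(T\setminus B_r(x))\le r,\qquad|\sigma_n|(T)\le2\lambda_n(T)+m+1.$$
For $|g|\le1$ with $\operatorname{Lip}g\le1$ we get
$$\Big|\int g\,d\sigma_n-mg(x)\Big|\le\Big|\int(g-g(x))\,d\sigma_n\Big|+r\le r\,|\sigma_n|(T)+3r.$$
Let $r\to0$ and diagonalise. ∎

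**Proof of Theorem B.** We check (Ch). Given its data, (H0) gives $\phi\in X$. By (H3) there is $w\in W$ supported in $B_{r/2}(x)$ with $\|w\|_p<r$ and $E(\phi+w)>M$. By the liminf inequality, $F_n(v_n+w)(\Omega)>M$ for large $n$.

Put $v^j=v_n+(j/k)w$. The first requirement of (Ch) is clear. The second follows from (H1) once $r_n<r/2$. The third follows from (H2) for $k=k(n)$ large. Lemma 5 gives (L) and (S).

For the last assertion, take $0\ne\zeta\in C_c^\infty(B;\mathbb R^m)$ with $\|\zeta\|_p<\varepsilon$. The bounded sequence $\phi+\zeta\sin(kx_1)$ has no $L^1_{\rm loc}$-convergent subsequence, so $E$ is unbounded on it. ∎

### The theorem of [CC] as a special case

We read the hypotheses of [CC] as they are used in its proof. First, (Ad4) includes convergence of total masses, as in the introduction of that paper. Second, $F$ is local: if $\phi=\phi'$ on an open set, then $F^\phi=F^{\phi'}$ there [CC, Remark 3.2].

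**Proposition 6.** *These hypotheses imply (L) and (S₀). Hence Theorem A(c) yields (1), and also its extension (3) to all admissible $\psi$.*

*Proof.* (GA1) and (GA3) give (H0), hence (L). By (GA3), $(\phi,F^\phi)\in K_0$ for all $\phi\in X$. By (Ad4) and closedness of $K_0$, we get $(\phi,fF^\phi)\in K_0$ whenever $1\le f\in L^1(F^\phi)$.

Let $\sigma=\sum_jm_j\delta_{x_j}$ be a finite sum, with $m_j>0$ and distinct $x_j\in\Omega$. For small $r$ the balls $A_j=B_r(x_j)\subset\Omega$ are disjoint. Apply (Ad3) successively in those $A_j$ that carry no energy. By locality we obtain $\phi_r\in X$ with
$$\|\phi_r-\phi\|_1+|F^{\phi_r}-F^\phi|(\Omega)\le r,\qquad F^{\phi_r}(A_j)>0\ \text{ for all }j.$$
Put $f_r=1+\sum_jm_j\mathbf 1_{A_j}/F^{\phi_r}(A_j)$. Then $(\phi_r,f_rF^{\phi_r})\in K_0$, and this pair converges to $(\phi,F^\phi+\sigma)$ as $r\to0$. Density of such $\sigma$ gives (S₀). ∎

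**Remark 7.** Locality is stated in [CC] as a consequence of lower semicontinuity, but it is a separate hypothesis and cannot simply be omitted. Fix a ball $B\Subset\Omega$. Let $g(\phi)=0$ if $\phi=0$ a.e. outside $B$, and $g(\phi)=1$ otherwise. Put
$$F_n^\phi=F^\phi=\big(|\nabla\phi|^2+(1+g(\phi))\mathbf 1_B\big)dx.$$
This energy is lower semicontinuous and non-atomic, and adding a small bump gives (Ad3). Condition (Ad4) follows by adding Dirac masses as in Lemma 5 and Theorem B. Indeed, if $g(\phi)=1$ then $g$ is constant near $\phi$, while if $g(\phi)=0$ only perturbations inside $B$ are needed.

Take $\psi\equiv1$, $\phi=0$ and $\mu=\delta_x$ with $x\in\Omega\setminus\overline B$. Formula (1) gives $|B|$. But every approximating sequence of finite energy eventually has $g=1$, and so costs at least $2|B|$.

## 7. Proofs of Theorem C and Corollary D

**Lower bound in Theorem C.** Let $v_n\to\phi$ and $\mu_n=u_n\lambda_n\rightharpoonup\mu$ along a subsequence, with $\lambda_n=F_n(v_n)$ and energies converging to a finite limit. Passing to a further subsequence, the profiles $(\lambda_n,(\alpha_i^n),S_n)$ converge to some $\mathbf p=(\lambda,(\alpha_i),S)$, and $(\phi,\mathbf p)\in\mathfrak K$. Since $\operatorname{spt}\mu_n\subset S_n$, we have $\operatorname{spt}\mu\subset S$.

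Write $\alpha_i^n=a_i^n\delta_{x_i^n}$ and $\alpha_i=a_i\delta_{x_i}$. If $a_i>0$, then $x_i^n\to x_i$. Moreover $\xi_i^n=u_n(x_i^n)$ is bounded in $n$, because $\sum_ia_i^n|\xi_i^n|\le|\mu_n|(T)$. Along a diagonal subsequence, $\xi_i^n\to\xi_i$ for all such $i$, and $\sum_ia_i|\xi_i|<\infty$.

For a finite set $A\subset\{i:a_i>0\}$, (5) gives
$$G_n^\psi(v_n,\mu_n)\ge\sum_{i\in A}a_i^n\bar\psi(x_i^n,\xi_i^n)+I\Big(\lambda_n-\sum_{i\in A}\alpha_i^n,\ \mu_n-\sum_{i\in A}\xi_i^n\alpha_i^n\Big).$$
Let $n\to\infty$, and then let $A$ increase to $\{i:a_i>0\}$. Lower semicontinuity of $\bar\psi$ and $I$ gives $\lim G_n^\psi(v_n,\mu_n)\ge J^\psi(\mathbf p,\mu)$.

**Upper bound in Theorem C.** Let $(\phi,\mathbf p)\in\mathfrak K$ with $J^\psi(\mathbf p,\mu)<\infty$. Take $v_n\to\phi$ such that the profiles of $\lambda_n=F_n(v_n)$ converge to $\mathbf p$. It suffices to show $G''(\phi,\mu)\le J^\psi(\mathbf p,\mu)$.

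*Non-atomic energies.* Here all $a_i$ vanish, so $J^\psi(\mathbf p,\mu)=I(\lambda,\mu)$. An open set meeting $\operatorname{spt}\mu\subset S$ meets $S_n=\operatorname{spt}\lambda_n$ for large $n$. Proposition 4(iii) applies.

*Superlinear $\psi$.* Take $(\xi_i)$ competing in $J^\psi(\mathbf p,\mu)$, with finite value $V$. Put $\mu^0=\mu-\sum_i\xi_i\alpha_i$. By superlinearity, every $b\in\mathbb R^N$ occurs in some $(a,b)\in C(x)$. Hence $\Psi(x,0,\xi)=\infty$ for $\xi\ne0$, and so $\mu^0\ll\lambda^0$.

Fix $\varepsilon>0$. If $a_i>0$, choose $\eta_i\in\operatorname{Dom}$ with $|\eta_i-\xi_i|\le\varepsilon$ and $\psi(x_i,\eta_i)\le\bar\psi(x_i,\xi_i)+\varepsilon$. If $a_i=0$, put $\eta_i=\xi_*$.

Each $\psi(\cdot,\eta_i)$ is continuous, and $\alpha_i^n\rightharpoonup\alpha_i$. So we can choose $k_n\to\infty$ so slowly that
$$\sum_{i\le k_n}\Big[(1+|\eta_i|)\,\|\alpha_i^n-\alpha_i\|_*+\Big|\int\psi(\cdot,\eta_i)\,d(\alpha_i^n-\alpha_i)\Big|\Big]\to0 .$$
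Then $\lambda_n^0=\lambda_n-\sum_{i\le k_n}\alpha_i^n\rightharpoonup\lambda^0$. Because the atoms are ordered by mass, $\operatorname{at}(\lambda_n^0)\le\lambda_n(T)/k_n\to0$.

Proposition 4(i) provides $u_n$ with $u_n\lambda_n^0\rightharpoonup\mu^0$ and limiting cost at most $I(\lambda^0,\mu^0)$. Put
$$\mu_n=u_n\lambda_n^0+\sum_{i\le k_n}\eta_i\alpha_i^n .$$
The measures $\lambda_n^0,\alpha_1^n,\dots,\alpha_{k_n}^n$ are mutually singular, so their costs add. Therefore
$$G''\Big(\phi,\ \mu^0+\sum_i\eta_i\alpha_i\Big)\le V+\varepsilon\lambda(T).$$
The measure on the left is within $\varepsilon\lambda(T)$ of $\mu$ in total variation. Let $\varepsilon\to0$, and take the infimum over $(\xi_i)$. ∎

**Remark 8.** Let $Y$ and $D_n$ be single points, and let $F_n=\varepsilon_n\delta_x$ with $0<\varepsilon_n\to0$. Given any subsequence, thin it so that $\varepsilon_{n_{k+1}}<\varepsilon_{n_k}/4$. Let $\psi(t)=1+t$ on the intervals $[1/(2\varepsilon_{n_k}),2/\varepsilon_{n_k}]$ with $k$ even, and $\psi(t)=1+2t$ elsewhere on $[0,\infty)$. The limiting cost of $\delta_x$ is $1$ along even $k$ and $2$ along odd $k$. So no subsequence gives Γ-convergence for all $\psi$.

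**Proof of Corollary D.** The set $D$ is closed in $L^1$, and all $F_n(v)$ are non-atomic with support $T$. Pass to a subsequence with $\mathfrak K_n\to\mathfrak K$. By Theorem C, the Γ-limit at $\phi\in D$ is
$$\inf_{g\in K(\phi)}I(g\,dx,\mu),\qquad K(\phi)=\{g:(\phi,g\,dx)\in K\}.$$
The set $K(\phi)$ is nonempty and weakly* compact in $L^\infty$.

We claim that $g_1\mathbf 1_A+g_2\mathbf 1_{\Omega\setminus A}\in K(\phi)$ for all $g_1,g_2\in K(\phi)$ and Borel $A\subset\Omega$. Let $v_n,w_n\to\phi$ realise $g_1,g_2$. Given $\varepsilon\in(0,1)$, choose $\chi\in C_c^\infty(\Omega;[0,1])$ with $|\{\chi\ne\mathbf 1_A\}|<\varepsilon$. Since $v_n-w_n\to0$ locally uniformly, the function
$$z_n=(1-\varepsilon)(\chi v_n+(1-\chi)w_n)$$
lies in $D$ for large $n$, and $z_n\to(1-\varepsilon)\phi$.

Its gradient is $(1-\varepsilon)\nabla v_n$ a.e. on $\{\chi=1\}$, and $(1-\varepsilon)\nabla w_n$ a.e. on $\{\chi=0\}$. So the total variation of $F_n(z_n)-\mathbf 1_AF_n(v_n)-\mathbf 1_{\Omega\setminus A}F_n(w_n)$ tends to zero with $\varepsilon$, uniformly for large $n$. The densities of $F_n(v_n)$ and $F_n(w_n)$ converge weakly* in $L^\infty$. A diagonal argument proves the claim.

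We finish with the classical argument for decomposable sets (compare [BV]). By the claim, $K(\phi)$ is closed under pointwise minima and maxima. Its elements of least and greatest integral are therefore its least and greatest elements, $f_\phi^-$ and $f_\phi^+$.

Every measurable $\theta:\Omega\to[0,1]$ is a weak* limit of characteristic functions. So $\theta f_\phi^++(1-\theta)f_\phi^-\in K(\phi)$, and $K(\phi)=\{g:f_\phi^-\le g\le f_\phi^+\}$. Now minimise pointwise, selecting the least minimiser as in Lemma 1. ∎

## 8. Examples

Let $\Omega$ be Lipschitz and $\varepsilon=\varepsilon_n\to0$. In each of Examples 1–5, (H0) is the cited Γ-convergence theorem, applied on $\Omega$ and on balls. Also $\sup_v\operatorname{at}(F_n(v))\to0$. Once (S) is checked, Theorem A gives the Γ-limit (3), with $\nu=F^\phi$, for **every** admissible $\psi$.

**1. Vectorial homogenisation.** Let $f$ be Carathéodory and periodic in its first variable, with $c|A|^p\le f(y,A)\le C(1+|A|^p)$ and $p>1$. Take $F_n(v)=f(x/\varepsilon,\nabla v)\,dx$ on $W^{1,p}(\Omega;\mathbb R^m)\subset L^p$. Then $F^\phi=f_{\rm hom}(\nabla\phi)\,dx$ on $X=W^{1,p}$ [BD, Chapter 14]. Theorem B applies, by dominated convergence and Rellich's theorem.

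**2. Ambrosio–Tortorelli.** For $y,z\in H^1(\Omega)$ with $0\le z\le1$, take
$$F_n(y,z)=\Big((z^2+\varepsilon^2)|\nabla y|^2+\varepsilon|\nabla z|^2+\frac{(1-z)^2}{4\varepsilon}\Big)dx .$$
The $L^1$ limit is the Mumford–Shah measure $|\nabla y|^2dx+\mathcal H^{d-1}|_{J_y}$, for $z=1$ and $y\in GSBV$ [AT, Fo]. Theorem B applies with $W=C_c^\infty(\Omega)\times\{0\}$. Condition (H3) holds because $\int|\nabla y+\nabla w|^2$ is unbounded over small oscillating $w$.

**3. Ginzburg–Landau vortices.** Let $d=2$, $D_n=H^1(\Omega;\mathbb R^2)$, $q_n(v)=\det\nabla v$ and
$$F_n(v)=|\log\varepsilon|^{-1}\Big(\tfrac12|\nabla v|^2+\varepsilon^{-2}(1-|v|^2)^2\Big)dx .$$
Let $Y$ be the finite signed measures on $\Omega$, with the flat norm $\sup\{\int g\,d\phi:g\in C_c^1(\Omega),\ |\nabla g|\le1\}$. Then $X$ consists of the finite sums $\pi\sum_id_i\delta_{x_i}$ with $d_i\in\mathbb Z$, and $F^\phi=|\phi|$ [JS, ABO]. The limit energy is quantised, so (Ad3) and (Ad4) both fail.

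To check (Ch), take $w\in C_c^\infty(B_r(x)\cap\Omega)$. Integration by parts shows that $\det\nabla(v_n+twe_1)-\det\nabla v_n$ has flat norm at most $\|w\|_2\|\nabla v_n\|_2$ for $0\le t\le1$. For each $n$, choose $w$ with this product at most $r$ and with $\|\nabla w\|_2$ so large that $F_n(v_n+we_1)(\Omega)\ge M$. A fine subdivision of $t\in[0,1]$ gives the chain.

**4. Lattice spins.** Let $d\ge2$ and let $\Omega$ be a cube. States are maps $v:\varepsilon\mathbb Z^d\cap\Omega\to\{0,1\}$, identified with piecewise constant functions in $L^1$. Let $F_n(v)$ put mass $\varepsilon^{d-1}$ at the midpoint of each nearest-neighbour bond with unequal spins. The limit at $\mathbf 1_A$ is $\|\nu_A\|_1\,\mathcal H^{d-1}|_{\partial^*A\cap\Omega}$ [ABC]. The measures $F_n(v)$ are purely atomic, so (GA3) fails.

To check (Ch), fix a sufficiently small ball around $x$ and flip its spins one at a time until they form a checkerboard. Each flip changes the energy by at most $2d\varepsilon^{d-1}\to0$, and the final energy is of order $1/\varepsilon$.

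**5. Modica–Mortola in every dimension.** Take $F_n(v)=(\varepsilon|\nabla v|^2+9\varepsilon^{-1}v^2(1-v)^2)\,dx$ on $H^1\cap L^4\subset L^1$. Then $F^\phi=|D\phi|$ on $BV(\Omega;\{0,1\})$ [M]. Theorem B applies for all $d\ge1$, although (Ad3) and (Ad4) fail for $d=1$.

**6. The Γ-limit need not be the relaxation of the limit model.** Under the hypotheses of [CC] the two are identified. Take $\Omega=(0,1)$, $\psi=\psi_0$, $\phi=0$ and $\mu=m\delta_x$, with $x\in\Omega$ and $m>0$. The Γ-limit of Example 5 equals $\sqrt2\,m$ at this point.

The relaxation of the sharp-interface functional is given by Theorem C with $F_n(v)=|Dv|$ on $BV(\Omega;\{0,1\})$ for all $n$. A limit profile over $\phi=0$ has $\lambda^0=0$ and finitely many unit atoms, with an even number at each interior point. All such configurations occur. By convexity of $\psi_0$, the relaxed value is
$$\min_{k\in\{2,4,6,\dots\}}\Big(k+\frac{m^2}{2k}\Big).$$
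This is strictly larger than $\sqrt2\,m$ unless $m/\sqrt2$ is an even integer.
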